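\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Qp}{\mathsf{Q}^{\mathrm{prop}}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cor}{cor}
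\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Query Lower Bounds for Quantum Agnostic Learning\\
with Access to the State-Preparation Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum learner that can run its data-generating circuit both forward and
backward learns any class of VC dimension $d$ in the realizable setting with
$\widetilde O(d/\sqrt\eps)$ queries~\cite{SSG24}. This is quadratically better
in $\eps$ than classical learning. The same access estimates the error of one
classifier with $O(1/\eps)$ queries, which suggests that the classical
agnostic bound $\Theta(d/\eps^2)$ might fall to about $d/\eps$.

We prove that it does not. For $\eps\le1/8$ and $d\ge30\log(1/\eps)$, the
worst-case query complexity of agnostic learning is
\[
    \Theta(d/\eps^2).
\]
The lower bound holds for improper learners, and the hard class consists of
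decision stumps. The condition on $d$ is optimal up to the constant, since we
also give a proper learner with $O(d\,\eps^{-2+1/(8d)})$ queries. For proper
learning, the saving in the exponent must vanish as $d$ grows: for every
$\delta>0$, classes of constant VC dimension can require
$\Omega(\eps^{-2+\delta})$ queries.

The proofs use an idea from a recent dimension lower bound for maximum inner
product embeddings~\cite{JLMW26}. A maximum of inner products can encode an OR
of many overlapping witnesses, and such an OR need not have a polynomial
approximation of square-root degree. We realize constant-width DNFs as proper
learning problems. For improper learners we give a new hard function, whose
degree we bound by polarization, a second-moment estimate and Markov's
inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In agnostic learning, labeled examples come from an arbitrary unknown
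distribution $\calD$. The goal is a classifier whose error is within $\eps$ of
the best error in a known class $\calH$. For a class of VC dimension $d$, the
number of examples needed is $\Theta(d/\eps^2)$~\cite{AB99,Tal94}. In the
realizable case, where some member of $\calH$ makes no errors, it is
$\Theta(d/\eps)$~\cite{Han16}.

A quantum learner may instead receive copies of the state~\cite{BJ99}
\begin{equation}
    \ket{\psi_\calD}:=\sum_{x,y}\sqrt{\calD(x,y)}\,\ket{x,y}.
    \label{eq:example}
\end{equation}
Arunachalam and de Wolf~\cite{AdW18} proved that this changes both bounds by
at most a constant factor. The learner has more power if it also holds the
circuit that prepares the state, because it can run the circuit in reverse.
Amplitude estimation then finds the error of any fixed classifier to within
$\eps$ using $O(1/\eps)$ calls~\cite{BHMT02}. Salmon, Strelchuk and
Gur~\cite{SSG24} showed that every class can be learned in the realizable
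setting with $\widetilde O(d/\sqrt\eps)$ calls, and that this is optimal up to
logarithms. Their theorem leaves the agnostic case open.
\begin{center}
\emph{Does access to the circuit also give a generic speedup for agnostic
learning?}
\end{center}

To state the question precisely, let $U$ be any unitary with
$U\ket0=\ket{\psi_\calD}$. A query is one application of $U$ or $U^\dagger$,
possibly controlled. With probability at least $2/3$, the learner must output
a classifier $h$ with
\begin{equation}
    \err_\calD(h)\le\min_{h'\in\calH}\err_\calD(h')+\eps.
    \label{eq:goal}
\end{equation}
Let $\Q(d,\eps)$ be the number of queries needed for the hardest class of VC
dimension at most $d$. Let $\Qp(d,\eps)$ be the same quantity for
\emph{proper} learners, which must output a member of $\calH$. Measuring
$U\ket0$ gives a classical example, so
$\Q(d,\eps)\le\Qp(d,\eps)=O(d/\eps^2)$.

The usual hard instance places slightly biased labels on $d$ shattered points.
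It cannot prove more than about $d/\eps$ here, because a distribution on $2d$
outcomes can be learned to total variation distance $\eps$ with
$\widetilde O(d/\eps)$ queries~\cite{vA21}. To our knowledge, no earlier result
excluded an $\widetilde O(d/\eps)$-query learner for every class.

\subsection{Our results}

The main theorem shows that measuring the state and learning classically is
optimal up to a constant factor.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $\eps\in(0,1/8]$ and let $d\ge30\log(1/\eps)$ be an integer. There is a
class of $2^d$ decision stumps, hence of VC dimension at most $d$, for which
every agnostic learner with accuracy $\eps$, proper or not, makes at least
\[
    \frac{d}{1024\,\eps^2}
\]
queries. Consequently $\Q(d,\eps)=\Theta(d/\eps^2)$ in this range.
\end{theorem}

In particular, no bound of the form $\poly(d)\cdot\eps^{-2+\delta}$ with fixed
$\delta>0$ holds for all classes. Some condition on $d$ is necessary.

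\begin{theorem}[Speedup in small dimension]
\label{thm:upper}
For all integers $d\ge1$ and all $\eps\in(0,1/8]$,
\[
    \Qp(d,\eps)=O\bigl(d\,\eps^{-2+1/(8d)}\bigr).
\]
\end{theorem}

This bound is $o(d/\eps^2)$ whenever $d=o(\log(1/\eps))$. The two theorems
therefore place the disappearance of the quantum advantage at
$d=\Theta(\log(1/\eps))$. For fixed $d$ there is a polynomial speedup. Our
last theorem shows that, for proper learning, its exponent tends to zero as
$d$ grows.

\begin{theorem}[Constant dimension]
\label{thm:constant}
For every $\delta\in(0,1)$ there are an integer $d_\delta$ and constants
$c_\delta,\eps_\delta>0$ such that
\[
    \Qp(d_\delta,\eps)\ge c_\delta\,\eps^{-2+\delta}
    \qquad(0<\eps<\eps_\delta).
\]
\end{theorem}

The table compares these bounds with earlier ones. All entries are worst-case
over classes of VC dimension at most $d$.
\begin{center}
\begin{tabular}{@{}lll@{}}
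\toprule
Result & Complexity & Setting \\
\midrule
Classical~\cite{AB99,Tal94} & $\Theta(d/\eps^2)$ & agnostic, samples \\
Arunachalam--de Wolf~\cite{AdW18} & $\Theta(d/\eps^2)$
  & agnostic, copies of $\ket{\psi_\calD}$ \\
Salmon--Strelchuk--Gur~\cite{SSG24} & $\widetilde\Theta(d/\sqrt\eps)$
  & realizable, $U$ and $U^\dagger$ \\
\midrule
Theorem~\ref{thm:main} & $\Theta(d/\eps^2)$
  & agnostic, $U$ and $U^\dagger$, $d\ge30\log(1/\eps)$ \\
Theorems~\ref{thm:upper} and~\ref{thm:constant} & $\eps^{-2+o_d(1)}$
  & proper agnostic, $U$ and $U^\dagger$, fixed $d$ \\
\bottomrule
\end{tabular}
\end{center}

\subsection{Technical overview}

Minimizing error is the same as maximizing the correlation
$\E_\calD[y\,h(x)]$, which is linear in $\calD$. The optimum of an agnostic
learning problem is thus a maximum of inner products.

Jayaram, Lin, Mirrokni and Woodruff~\cite{JLMW26} studied low-rank
approximations of such maxima. Their starting point is that a unit vector can
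store $k\approx1/\eps^2$ bits with weight $\eps$ each. If the maximum encodes
the OR of these bits, the resulting bound is only $\sqrt k\approx1/\eps$, the
approximate degree of OR. But the maximum can equally well range over the
terms of a constant-width DNF, at a constant-factor loss in the gap. The terms
overlap and far outnumber the bits, and Sherstov~\cite{She22} showed that the
approximate degree can then be $k^{1-\delta}$. This moves the bound from
$1/\eps$ to almost $1/\eps^2$. Amplitude estimation comes from the same square
root, so we try the same remedy.

For Theorem~\ref{thm:constant}, we store the $k$ bits in the amplitudes of
$\ket{\psi_\calD}$ and create one hypothesis for each term. The correlation of
a hypothesis is an affine function of the number of satisfied literals, so a
proper learner finds a satisfied term. Two points need care. The amplitudes
must be nonnegative, which we arrange with a random mask. The VC dimension
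must be constant, which we arrange by using hyperplanes over a finite field as
the coordinate directions.

This instance does not stop an improper learner. Even when the DNF is false,
each stored bit creates some correlation with the label, and a learner can
combine a few bits to outperform every term. We therefore need an OR of
overlapping witnesses whose false inputs carry no usable correlation. We use a
table with $n$ rows and $m=2^d$ columns of signs, where one query returns a
whole row. Each column is a witness, and all witnesses occupy the same rows.
Either every column is independent of the label, or one random column has
correlation $\beta=8\eps$ with it.

Suppose a bounded polynomial of degree $K$ in the rows distinguishes these two
cases. Bias each column independently with probability $\lambda$, and let
$\phi(\lambda)$ be the expected value of the polynomial. Then $\phi$ is
bounded on $[0,1]$, and $\phi'(0)$ is $m$ times the distinguishing advantage.
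The degree of $\phi$ can be as large as $m$, so Markov's inequality does not
help directly. However, $K$ rows reveal very little about which columns are
biased. A second-moment estimate shows that $\phi$ is close to a polynomial of
degree $3K$ on an interval of length about $e^{-\beta^2K/2}/\sqrt m$. Markov's
inequality on that interval bounds the advantage by
\[
    O\bigl(K^2e^{\beta^2K/2}/\sqrt m\bigr).
\]
The factor $K^2$ allows for a Grover-type speedup. It is negligible once $m$
is a large power of $1/\eps$, and then a noticeable advantage forces
$K=\Omega(\log m/\eps^2)$.

The learner of Theorem~\ref{thm:upper} uses control variates. It applies
amplitude estimation to a coarse cover of $\calH$. The difference between a
hypothesis and its representative has small variance, so it can be estimated
from few classical examples.

\subsection{Related work}

The closest work in learning theory is~\cite{AdW18,SSG24}. Isogai, Yoshida and
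Murao~\cite{IYM26} show that queries to $U$ without $U^\dagger$ give no
worst-case advantage in either the realizable or the agnostic setting. Tang
and Wright~\cite{TW25} show that amplitude estimation itself needs inverse
queries. Our lower bounds allow $U^\dagger$.

Quadratic speedups are known for estimating one mean~\cite{BHMT02,KO23} and
for distinguishing two distributions~\cite{Bel19}. When many means must all be
reported, the speedup depends on their number and can
disappear~\cite{CHJ22,HWM22}. Those lower bounds concern the whole vector of
estimates. They do not apply to a learner, which only has to produce one good
classifier.

The use of hard DNFs inside a maximum of inner products is due
to~\cite{JLMW26}, which improved an OR-based bound of Jayaram~\cite{Jay26}.
The DNFs are Sherstov's~\cite{She22}, following Bun and Thaler~\cite{BT17}.
Other methods also show that overlapping witnesses limit quantum speedups,
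for $k$-sum~\cite{BS13} and for subgraph detection~\cite{GZ26}.

Our degree bound combines several familiar devices. Averaging an acceptance
probability into a univariate polynomial goes back to~\cite{NS94,BBCMW01}, and
was applied to parameters of random inputs in~\cite{AS04,Zha12}. Discarding
high-degree terms of exponentially small weight appears in~\cite{Raz03,BT17}.
The second-moment calculation is standard in sparse signal
detection~\cite{IS03}. The dimension count in Lemma~\ref{lem:null} is that
of~\cite{FGGS99}. The new step is Lemma~\ref{lem:column}, which converts the
classical second-moment bound into a bound for all bounded low-degree
polynomials.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\log$ has base two. We use Hoeffding's
inequality in the form
$\Pr[|\sum_ja_js_j|>t]\le2\exp(-t^2/(2\sum_ja_j^2))$ for independent uniform
signs $s_j$.

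\subsection{Agnostic learning and preparation unitaries}

Let $\calX$ be a finite set and $\calD$ a distribution on
$\calX\times\{\pm1\}$. For $h:\calX\to\{\pm1\}$, put
\[
    \err_\calD(h):=\Pr_\calD[h(x)\ne y],
    \qquad
    \cor_\calD(h):=\E_\calD[y\,h(x)]=1-2\err_\calD(h).
\]
A \emph{preparation unitary} for $\calD$ maps a fixed basis state $\ket0$ to
the state~\eqref{eq:example}.

\begin{definition}[Agnostic learner]
A $T$-query agnostic learner for $\calH\subseteq\{\pm1\}^\calX$ with accuracy
$\eps$ is a quantum circuit with at most $T$ gates of the form $U$ or
$U^\dagger$, possibly controlled, and arbitrary other gates. For every $\calD$
and every preparation unitary $U$ for $\calD$, it outputs with probability at
least $2/3$ a function $h:\calX\to\{\pm1\}$ satisfying~\eqref{eq:goal}. It is
proper if it always outputs a member of $\calH$.
\end{definition}

The guarantee~\eqref{eq:goal} says that $\cor_\calD(h)$ is within $2\eps$ of
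the largest correlation in $\calH$.

\subsection{Query algorithms and degree}

Let $\Omega$ be a finite set. A function on $\Omega^n$ has \emph{degree} at
most $K$ if it is a sum of functions that each depend on at most $K$
coordinates. For $\Omega=\{\pm1\}$ this is the usual polynomial degree. For
$f:\{\pm1\}^k\to\{0,1\}$, the approximate degree $\deg_{1/3}(f)$ is the least
degree of a real function within $1/3$ of $f$ at every point.

Each matrix entry of a query to $\omega\in\Omega^n$ depends on at most one
coordinate $\omega_i$. Multiplying out the circuit gives the following.

\begin{lemma}[Polynomial method~\cite{BBCMW01}]
\label{lem:polymethod}
After $T$ queries to $\omega$, every amplitude of a quantum algorithm has
degree at most $T$ in $\omega$, and the probability of every output has degree
at most $2T$.
\end{lemma}

We also use Markov's inequality: if a real polynomial $\phi$ of degree at most
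$R$ satisfies $|\phi|\le B$ on $[0,\lambda_0]$, then
\begin{equation}
    |\phi'(0)|\le 2BR^2/\lambda_0.
    \label{eq:markov}
\end{equation}

\subsection{Estimation}

The upper bound uses three known facts. First, empirical risk minimization is
a proper agnostic learner with $O(d/\eps^2)$ examples~\cite{AB99,Tal94}.
Second, amplitude estimation with median amplification estimates
$\err_\calD(h)$ for a fixed $h$ to within $\eps$, with failure probability
$\gamma\le1/2$, using $O(\log(1/\gamma)/\eps)$ queries~\cite{BHMT02}. The third
is the following.

\begin{theorem}[Relative approximation~\cite{LLS01,HS11}]
\label{thm:relative}
Let $\mathcal A$ be a family of sets of VC dimension at most $v$, where
$v\ge1$, and let $\rho,\theta\in(0,1/2)$. Let $\widehat\calD$ be the empirical
distribution of $\lceil Cv\log(1/\rho)/(\theta^2\rho)\rceil$ independent
samples from $\calD$, for a suitable absolute constant $C$. With probability
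at least $9/10$,
\[
    |\widehat\calD(A)-\calD(A)|\le\theta\max\{\calD(A),\rho\}
    \qquad(A\in\mathcal A).
\]
\end{theorem}

\section{Two Hard Functions}
\label{sec:hard}

\subsection{Constant-width DNFs}

\begin{theorem}[{Sherstov~\cite[Theorem 1.1]{She22}}]
\label{thm:dnf}
For every $\zeta>0$ there are constants $W$ and $a>0$ such that, for all
sufficiently large $k$, some $f:\{\pm1\}^k\to\{0,1\}$ has a DNF of width at
most $W$ and satisfies $\deg_{1/3}(f)\ge ak^{1-\zeta}$.
\end{theorem}

A DNF for a nonconstant function has no empty term. By repeating literals, we
write every term as a tuple
$\tau=((j_1,\sigma_1),\ldots,(j_W,\sigma_W))$ in $([k]\times\{\pm1\})^W$. An
input $z$ satisfies $\tau$ when $z_{j_b}=\sigma_b$ for every $b\in[W]$.

\subsection{One biased column among many}

We first show that, on independent identically distributed inputs, a bounded
function of degree $K$ can be replaced by a function of only $K$ samples. The
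new function may be exponentially large in $K$, but its size does not depend
on $n$ or on $\Omega$.

\begin{lemma}[Reduction to $K$ samples]
\label{lem:polar}
Let $P:\Omega^n\to[-1,1]$ have degree at most $K$, where $K\ge1$. There is a
function $g:\Omega^K\to\R$ with $|g|\le(2e)^K$ such that
\[
    \E_{p^{\otimes n}}P=\E_{p^{\otimes K}}\,g
    \qquad\text{for every distribution $p$ on $\Omega$.}
\]
\end{lemma}

\begin{proof}
Write $P$ as a sum of functions of at most $K$ coordinates. Renaming the
coordinates of a summand does not change its expectation under any product
measure with equal factors. Move every summand to the coordinates
$1,\ldots,K$, add them, and average over all permutations of these
coordinates. This gives a symmetric function $g$ with the required
expectations.

To bound $g$, consider the homogeneous polynomial
\[
    \Phi(v):=\sum_{a\in\Omega^K}g(a)\prod_{i=1}^Kv(a_i),
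    \qquad v\in\R^\Omega.
\]
For a distribution $p$ we have $|\Phi(p)|=|\E_{p^{\otimes n}}P|\le1$. By
homogeneity, $|\Phi(v)|\le\|v\|_1^K$ for every nonnegative $v$. Let $\one_a$
denote the point mass at $a$. Since $g$ is symmetric, inclusion--exclusion
gives the polarization identity
\[
    K!\,g(a_1,\ldots,a_K)
    =\sum_{A\subseteq[K]}(-1)^{K-|A|}\,
      \Phi\Bigl(\sum_{i\in A}\one_{a_i}\Bigr).
\]
Hence $|g|\le2^KK^K/K!\le(2e)^K$.
\end{proof}

Now let $\Omega=\{\pm1\}^m\times\{\pm1\}$, with elements $(x,y)$, and fix
$\beta\in(0,1]$. For $J\subseteq[m]$, let $p_J$ be the distribution whose
density with respect to the uniform distribution is
\begin{equation}
    \prod_{j\in J}(1+\beta yx_j).
    \label{eq:pJ}
\end{equation}
Under $p_J$, the label $y$ is uniform and the signs $yx_1,\ldots,yx_m$ are
independent. Those indexed by $J$ have mean $\beta$, and the others have mean
zero. Write $p_0$ for the uniform distribution $p_\emptyset$, and $p_j$ for
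$p_{\{j\}}$.

\begin{lemma}[Biased-column bound]
\label{lem:column}
If $P:\Omega^n\to[-1,1]$ has degree at most $K$, where $K\ge1$, then
\[
    \Bigl|\frac1m\sum_{j=1}^m\E_{p_j^{\otimes n}}P-\E_{p_0^{\otimes n}}P\Bigr|
    \le\frac{72K^2e^{\beta^2K/2}}{\sqrt m}.
\]
\end{lemma}

\begin{proof}
Define the polynomial
\[
    \phi(\lambda):=\sum_{J\subseteq[m]}
      \lambda^{|J|}(1-\lambda)^{m-|J|}\,\E_{p_J^{\otimes n}}P.
\]
For $\lambda\in[0,1]$ it is an average of values of $P$, so
$|\phi(\lambda)|\le1$. Only sets of size at most one contribute to its linear
term, and
\begin{equation}
    \phi'(0)=\sum_{j=1}^m\E_{p_j^{\otimes n}}P-m\,\E_{p_0^{\otimes n}}P.
    \label{eq:derivative}
\end{equation}

\medskip\noindent\emph{The coefficients.}
Take $g$ from Lemma~\ref{lem:polar}. For $K$ samples
$(x_1,y_1),\ldots,(x_K,y_K)$, put
\[
    \xi_j:=\prod_{i=1}^K(1+\beta y_ix_{ij})-1
    \qquad(j\in[m]).
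\]
By~\eqref{eq:pJ}, the density of $p_J^{\otimes K}$ with respect to
$p_0^{\otimes K}$ is $\prod_{j\in J}(1+\xi_j)$. Averaging over $J$ gives
\[
    \phi(\lambda)
    =\E\Bigl[g\prod_{j=1}^m(1+\lambda\xi_j)\Bigr]
    =\sum_{t=0}^mc_t\lambda^t,
    \qquad
    c_t:=\E\Bigl[g\sum_{|S|=t}\prod_{j\in S}\xi_j\Bigr],
\]
where the expectations are under $p_0^{\otimes K}$. Under this measure the
signs $y_ix_{ij}$ are independent and uniform. Thus the $\xi_j$ are
independent, have mean zero, and satisfy
\[
    \E\xi_j^2=(1+\beta^2)^K-1\le\kappa:=e^{\beta^2K}.
\]
The products $\prod_{j\in S}\xi_j$ are therefore orthogonal for distinct $S$.
By Cauchy--Schwarz,
\begin{equation}
    |c_t|\le(2e)^K\Bigl(\binom mt\kappa^t\Bigr)^{1/2}
    \le(2e)^K(m\kappa)^{t/2}.
    \label{eq:coefficients}
\end{equation}

\medskip\noindent\emph{Truncation.}
Let $\lambda_0:=1/(2\sqrt{m\kappa})\le1$, and let $\widetilde\phi$ consist of
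the terms of $\phi$ of degree at most $3K$. For $\lambda\in[0,\lambda_0]$,
inequality~\eqref{eq:coefficients} gives
\[
    |\phi(\lambda)-\widetilde\phi(\lambda)|
    \le(2e)^K\sum_{t>3K}2^{-t}=(2e/8)^K\le1.
\]
So $|\widetilde\phi|\le2$ on $[0,\lambda_0]$. The two polynomials have the
same linear term, and~\eqref{eq:markov} yields
\[
    |\phi'(0)|=|\widetilde\phi'(0)|
    \le\frac{4(3K)^2}{\lambda_0}=72K^2\sqrt{m\kappa}.
\]
Divide by $m$ and use~\eqref{eq:derivative}.
\end{proof}

\section{Realizing the Hard Functions by Agnostic Learning}
\label{sec:realization}

\subsection{DNFs and hyperplanes}

Let $r\ge2$ be an integer, let $q$ be a prime power, and set $k:=q^{r-1}$.
Enumerate $\F_q^{r-1}$ as $t_1,\ldots,t_k$, and define linear forms on
$\F_q^r$ by
\[
    \ell_j(v):=v_1+\langle t_j,(v_2,\ldots,v_r)\rangle.
\]
No two of these forms are proportional, so for uniform $v$ their values are
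uniform and pairwise independent. Let $\alpha_{+1}=0$ and $\alpha_{-1}=1$ in
$\F_q$. For $j\in[k]$ and $\sigma\in\{\pm1\}$, define
\[
    \varphi_j(v):=\sqrt{q/2}\,
      \bigl(\one[\ell_j(v)=\alpha_{+1}]-\one[\ell_j(v)=\alpha_{-1}]\bigr),
    \qquad
    g_{j,\sigma}(v):=2\cdot\one[\ell_j(v)=\alpha_\sigma]-1.
\]
Each $\varphi_j$ has mean zero and second moment one. Pairwise independence
gives
\begin{equation}
    \E_v[\varphi_i\varphi_j]=\one[i=j],
    \qquad
    \E_v[\varphi_i\,g_{j,\sigma}]=\sigma\sqrt{2/q}\cdot\one[i=j].
    \label{eq:orthogonality}
\end{equation}

\begin{proposition}[DNF realization]
\label{prop:dnf}
Let $f:\{\pm1\}^k\to\{0,1\}$ be a nonconstant function with a DNF of width at
most $W$. Suppose that $8q^r\le e^q$ and
\begin{equation}
    0<\eps<\Delta:=\frac{2q}{W(q^2+1)}\sqrt{\frac2{qk}}.
    \label{eq:Delta}
\end{equation}
Then $\deg_{1/3}(f)\le4\bigl(\Qp(W(r+1),\eps)+W\bigr)$.
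\end{proposition}

\begin{proof}
We use proper learners to build a query algorithm for $f$.

\medskip\noindent\emph{The class.}
Let $\calX:=[W]\times\F_q^r$ and fix a mask $s\in\{\pm1\}^k$. The class
$\calH_s$ contains, for each term $\tau=((j_b,\sigma_b))_{b\in[W]}$, the
hypothesis
\[
    h_\tau(b,v):=g_{j_b,\,\sigma_bs_{j_b}}(v).
\]
On each of the $W$ copies of $\F_q^r$, its positive set is an affine
hyperplane. Among any $r+2$ points of $\F_q^r$, one lies in the affine hull of
the others, so hyperplanes cannot shatter them. Hence $\calH_s$ has VC
dimension at most $W(r+1)$.

\medskip\noindent\emph{The state.}
For an input $z\in\{\pm1\}^k$, let $u:=k^{-1/2}\sum_js_jz_j\varphi_j$ and
\[
    \ket{\psi_{s,z}}
    :=\sum_{b,v,y}\frac{q+y\,u(v)}{\sqrt{2Wq^r(q^2+1)}}\,\ket{b,v,y}.
\]
By~\eqref{eq:orthogonality}, the vectors
\[
    \ket{e_0}:=\frac1{\sqrt{2Wq^r}}\sum_{b,v,y}\ket{b,v,y},
    \qquad
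    \ket{e_j}:=\frac1{\sqrt{2Wq^r}}\sum_{b,v,y}y\,\varphi_j(v)\ket{b,v,y}
    \quad(j\in[k])
\]
are orthonormal, and
\[
    \ket{\psi_{s,z}}
    =\frac1{\sqrt{q^2+1}}
      \Bigl(q\ket{e_0}+\frac1{\sqrt k}\sum_{j=1}^ks_jz_j\ket{e_j}\Bigr).
\]
This is a unit vector. To prepare it, first apply a fixed unitary that
prepares the state for the all-ones input, and then multiply each $\ket{e_j}$,
$j\in[k]$, by $z_j$. Call the resulting unitary $U_{s,z}$. It, its inverse and
their controlled versions each cost one query to $z$.

\medskip\noindent\emph{The gap.}
Call $s$ \emph{good} for $z$ if $|u(v)|\le q$ for all $v$. In that case all
amplitudes are nonnegative, so $U_{s,z}$ is a preparation unitary for the
distribution $\calD$ given by their squares. Since
$\sum_yy(q+yu)^2=4qu$, equation~\eqref{eq:orthogonality} gives
\begin{equation}
    \cor_\calD(h_\tau)
    =\frac{2q}{q^2+1}\,\E_{b,v}\bigl[u(v)h_\tau(b,v)\bigr]
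    =\Delta\sum_{b=1}^W\sigma_bz_{j_b}.
    \label{eq:literal-count}
\end{equation}
A satisfied term has correlation $W\Delta$, and any other term has correlation
at most $(W-2)\Delta$. As $\Delta>\eps$, if $f(z)=1$ then only hypotheses of
satisfied terms meet~\eqref{eq:goal}.

\medskip\noindent\emph{The algorithm.}
Choose $s$ uniformly at random. For fixed $z$ and $v$, the value $u(v)$ is a
sum of independent signs whose squared coefficients total at most $q/2$. By
Hoeffding's inequality and a union bound, $s$ fails to be good with
probability at most $2q^re^{-q}\le1/4$.

Run a proper learner for $\calH_s$ on $U_{s,z}$, using at most
$T:=\Qp(W(r+1),\eps)$ queries. Take a term $\tau$ for which $h_\tau$ is the
output, read its $W$ literals, and accept if all are satisfied. This procedure
never accepts when $f(z)=0$. When $f(z)=1$, it accepts with probability at
least $(3/4)(2/3)=1/2$. Two independent runs compute $f$ with error at most
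$1/4$ using $2(T+W)$ queries. Lemma~\ref{lem:polymethod} finishes the proof.
\end{proof}

\subsection{Biased columns and decision stumps}
\label{subsec:stumps}

Return to $\Omega=\{\pm1\}^m\times\{\pm1\}$. Let
$\calX:=[n]\times\{\pm1\}^m$, and let $\calH$ consist of the $m$ decision
stumps $h_j(i,x):=x_j$. A \emph{table}
$\omega=((x_1,y_1),\ldots,(x_n,y_n))\in\Omega^n$ defines the distribution
$\calD_\omega$ that is uniform on the $n$ labeled examples $((i,x_i),y_i)$. We
abbreviate
\[
    \cor_\omega(h):=\cor_{\calD_\omega}(h)=\frac1n\sum_{i=1}^ny_i\,h(i,x_i).
\]

View $\Omega$ as a group under coordinatewise multiplication. A query to the
table is the involution $\ket{i,a}\mapsto\ket{i,a\cdot\omega_i}$. Start from
the basis state in which $i=1$ and $a$ is the identity, put the first register
into uniform superposition, and make one query. The result is exactly
$\ket{\psi_{\calD_\omega}}$. This defines a preparation unitary $U_\omega$ for
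$\calD_\omega$, and every query to $U_\omega$ costs one query to the table.

Fix an algorithm that makes at most $T$ queries to the table and outputs a
function $h:\calX\to\{\pm1\}$. We measure its performance by
\begin{equation}
    P(\omega):=\sum_h\Pr[\text{the output on $\omega$ is $h$}]
      \cdot\cor_\omega(h)^2.
    \label{eq:P}
\end{equation}
This function takes values in $[0,1]$. For each fixed $h$, the function
$\cor_\omega(h)^2$ has degree at most two in $\omega$. By
Lemma~\ref{lem:polymethod}, $P$ has degree at most $2T+2$.

An improper learner can gain some correlation by memorizing labels. The next
lemma shows that this gain is small when the table is long.

\begin{lemma}[Random labels]
\label{lem:null}
For every $\eps>0$,
\[
    \E_{p_0^{\otimes n}}P\le4\eps^2+2(n+1)^Te^{-2\eps^2n}.
\]
\end{lemma}

\begin{proof}
Condition on $x_1,\ldots,x_n$. The label vector $y$ is then uniform in
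$\{\pm1\}^n$. Defer all measurements, and let $\ket{\chi_y}$ be the final
state and $(E_h)_h$ the final measurement, so that $\sum_hE_h=I$. By
Lemma~\ref{lem:polymethod}, there are vectors $\ket{v_S}$ independent of $y$
with
\[
    \ket{\chi_y}=\sum_{S\subseteq[n],\,|S|\le T}
      \Bigl(\prod_{i\in S}y_i\Bigr)\ket{v_S}.
\]
Let $\Pi$ be the orthogonal projection onto their span. Then
$\tr\Pi\le(n+1)^T$, and for every $y$ the probability of output $h$ is at most
$\tr(\Pi E_h)$. For fixed $h$, Hoeffding's inequality gives
$\Pr_y[|\cor_\omega(h)|>2\eps]\le2e^{-2\eps^2n}$. Hence the output has
correlation above $2\eps$ in absolute value with probability at most
\[
    \sum_h\tr(\Pi E_h)\cdot2e^{-2\eps^2n}\le2(n+1)^Te^{-2\eps^2n}.
\]
The squared correlation is at most one on this event, and at most $4\eps^2$
outside it.
\end{proof}

\begin{proposition}[Few queries give little correlation]
\label{prop:stumps}
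Let $\eps\in(0,1/8]$, let $d\ge30\log(1/\eps)$ be an integer, and put $m=2^d$
and $\beta=8\eps$. There is an $n_0=n_0(d,\eps)$ such that, for every
$n\ge n_0$, every algorithm with $T<d/(1024\eps^2)$ queries to the table
satisfies
\[
    \frac1m\sum_{j=1}^m\E_{p_j^{\otimes n}}P\le6\eps^2.
\]
\end{proposition}

\begin{proof}
Choose $n_0$ so that $2(n+1)^{d/\eps^2}e^{-2\eps^2n}\le\eps^2$ for all
$n\ge n_0$. Then Lemma~\ref{lem:null} gives
$\E_{p_0^{\otimes n}}P\le5\eps^2$.

Let $K:=2T+2$. Since $d\ge90$ and $\eps\le1/8$, we have
$K\le d/(256\eps^2)$. Therefore
\[
    e^{\beta^2K/2}=e^{32\eps^2K}\le e^{d/8}\le2^{d/5},
    \qquad
    72K^2\le\frac{d^2}{900\,\eps^4}\le\frac{2^{d/10}}{\eps^4}.
\]
The last inequality holds because $d^22^{-d/10}<113$ for all $d\ge0$. By
Lemma~\ref{lem:column}, the average in the statement exceeds
$\E_{p_0^{\otimes n}}P$ by at most
\[
    \eps^{-4}\,2^{d/10+d/5-d/2}=\eps^{-4}\,2^{-d/5}\le\eps^2.
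    \qedhere
\]
\end{proof}

\section{A Faster Learner for Small VC Dimension}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\calH$ have VC dimension at most $d$, and set $\rho:=\eps^{1/(4d)}$, so
that $\rho\ge\eps$. We show that $O(d\sqrt\rho/\eps^2)$ queries suffice. Let
$\rho_0\in(0,1/2)$ be a small absolute constant. If $\rho>\rho_0$, empirical
risk minimization already meets this bound. So assume $\rho\le\rho_0$.

For $h,h'\in\calH$, let $A_{h,h'}:=\{(x,y):h(x)\ne y=h'(x)\}$. Then
\begin{equation}
    \err_\calD(h)-\err_\calD(h')=\calD(A_{h,h'})-\calD(A_{h',h}).
    \label{eq:difference}
\end{equation}
By the Sauer--Shelah lemma, the family of these sets has at most $(eN/d)^{2d}$
traces on any $N\ge d$ points. Its VC dimension is therefore $O(d)$.

\medskip\noindent\emph{A cover.}
Draw $N=O(d\log(1/\rho)/\rho)$ classical examples, with $N\ge d$, so that
Theorem~\ref{thm:relative} applies with $\theta=1/3$. Group the hypotheses by
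their values on the sampled points, and let $\pi(h)$ be a fixed representative
of the group of $h$. If $\rho_0$ is small enough, the number of
representatives is at most
\[
    (eN/d)^d\le\rho^{-2d}=\eps^{-1/2}.
\]
The sets $A_{h,\pi(h)}$ and $A_{\pi(h),h}$ contain no sampled example. So,
with probability at least $9/10$, all of them have measure at most $\rho$.

\medskip\noindent\emph{The representatives.}
Use amplitude estimation to find the error of every representative to within
$\eps/4$, with total failure probability at most $1/10$. This takes
$O(\eps^{-3/2}\log(1/\eps))$ queries.

\medskip\noindent\emph{The differences.}
Draw a fresh sample and apply Theorem~\ref{thm:relative} with
$\theta=\eps/(8\rho)$. This takes $O(d\rho\log(1/\rho)/\eps^2)$ examples. With
probability at least $9/10$, it estimates every set in the family of measure
at most $\rho$ to within $\eps/8$. By~\eqref{eq:difference}, it then estimates
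$\err_\calD(h)-\err_\calD(\pi(h))$ to within $\eps/4$ for all $h\in\calH$.

With probability at least $7/10$ all three steps succeed. Adding the two
estimates then gives $\err_\calD(h)$ to within $\eps/2$ for every $h\in\calH$,
and a hypothesis with the smallest estimate satisfies~\eqref{eq:goal}.

Since $\rho\ge\eps$ and $\rho\log(1/\rho)=O(\sqrt\rho)$, both samples have
size $O(d\sqrt\rho/\eps^2)$. Since $\sqrt\rho/\eps^2\ge\eps^{-15/8}$, the cost
of amplitude estimation obeys the same bound.
\end{proof}

\section{Proofs of the Lower Bounds}
\label{sec:main-proof}

It remains to choose parameters in the two realizations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=2^d$, $\beta=8\eps$ and an integer $n\ge\max\{n_0,\eps^{-2}\}$, with
$n_0$ from Proposition~\ref{prop:stumps}. Let $\calH$ be the class of stumps
from Section~\ref{subsec:stumps}. It has $2^d$ members, so its VC dimension is
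at most $d$. Suppose it has an agnostic learner with accuracy $\eps$ and
$T<d/(1024\eps^2)$ queries. Run the learner on $U_\omega$, and define $P$
by~\eqref{eq:P}.

Fix $j\in[m]$ and draw $\omega\sim p_j^{\otimes n}$. Then $\cor_\omega(h_j)$
has mean $8\eps$ and variance at most $1/n\le\eps^2$. By Chebyshev's
inequality, it is at least $6\eps$ with probability at least $3/4$. For every
such table, the learner outputs a function of correlation at least $4\eps$
with probability at least $2/3$. Therefore
\[
    \E_{p_j^{\otimes n}}P\ge\frac34\cdot\frac23\cdot(4\eps)^2=8\eps^2.
\]
This holds for every $j$, contradicting Proposition~\ref{prop:stumps}. The
matching upper bound is empirical risk minimization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Apply Theorem~\ref{thm:dnf} with $\zeta=\delta/4$ to obtain $W$ and $a$. Let
$r:=\lceil12/\delta\rceil$ and $d_\delta:=W(r+1)$. With $k=q^{r-1}$, the
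quantity $\Delta$ in~\eqref{eq:Delta} is $\Theta_\delta(q^{-(r+2)/2})$. For
small $\eps$, let $q$ be the largest power of two for which $\Delta>\eps$.
Then
\[
    q^{r+2}=\Theta_\delta(\eps^{-2}).
\]
Once $\eps$ is small enough, we have $8q^r\le e^q$ and $k$ is large enough for
Theorem~\ref{thm:dnf}. Proposition~\ref{prop:dnf} gives
\[
    \Qp(d_\delta,\eps)\ge\frac a4\,q^{(r-1)(1-\delta/4)}-W.
\]
By the choice of $r$, we have $r-1\ge(r+2)(1-\delta/4)$. The exponent of $q$
is thus at least $(r+2)(1-\delta/2)$, and the right-hand side is
$\Omega_\delta(\eps^{-2+\delta})$.
\end{proof}

The stump instance also applies to choosing among known distributions. Here
\emph{purified access} to a distribution $p$ means queries, as above, to a
unitary that prepares $\sum_a\sqrt{p(a)}\ket a\ket{\gamma_a}$. The
$\ket{\gamma_a}$ are arbitrary unit vectors in an auxiliary register of
arbitrary dimension.

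\begin{corollary}[Hypothesis selection]
Let $\eps$ and $d$ be as in Theorem~\ref{thm:main}, and let $m=2^d$. There are
$m$ distributions at pairwise total variation distance $4\eps$ with the
following property. Given purified access to a distribution within distance
$\eps/2$ of one of them, identifying that one with probability $2/3$ requires
at least $(\log m)/(1024\eps^2)$ queries.
\end{corollary}

\begin{proof}
Use $p_1,\ldots,p_m$ with $\beta=8\eps$. By~\eqref{eq:pJ}, any two are at
distance $\beta/2=4\eps$. The unitary $U_\omega$ gives purified access to the
empirical distribution of the rows of $\omega$, with the row index as the
auxiliary register. Regard an output $j$ as the stump $h_j$.

Take $n\ge n_0$ so large that, for each $j$ and $\omega\sim p_j^{\otimes n}$,
the empirical distribution is within $\eps/2$ of $p_j$ with probability at
least $3/4$. On this event $\cor_\omega(h_j)\ge7\eps$. A correct algorithm
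therefore has $\E_{p_j^{\otimes n}}P\ge(7\eps)^2/2>6\eps^2$ for every $j$, and
Proposition~\ref{prop:stumps} applies.
\end{proof}

Classical samples achieve $O(\log m/\eps^2)$ for this task~\cite{Yat85}, so the
corollary is tight. Any two of these distributions can be told apart with
$O(1/\eps)$ queries.

\paragraph{The dimension threshold.}
The assumption $d\ge30\log(1/\eps)$ makes the number of columns large enough
to absorb the factor $K^2$ from Markov's inequality. We have not optimized the
constant $30$. Below the threshold our results are less complete.
Theorem~\ref{thm:constant} covers only proper learners, and it does not
determine how fast the exponent approaches two. Whether improper learners also
need $\eps^{-2+\delta}$ queries at constant VC dimension remains open.

\begin{thebibliography}{BBCMW01}
\small

\bibitem[AB99]{AB99}
M.~Anthony and P.~Bartlett.
\emph{Neural Network Learning: Theoretical Foundations}.
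Cambridge University Press, 1999.

\bibitem[AdW18]{AdW18}
S.~Arunachalam and R.~de Wolf.
Optimal quantum sample complexity of learning algorithms.
\emph{JMLR}, 19, 2018.

\bibitem[AS04]{AS04}
S.~Aaronson and Y.~Shi.
Quantum lower bounds for the collision and the element distinctness problems.
\emph{J. ACM}, 51(4), 2004.

\bibitem[BBCMW01]{BBCMW01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf.
Quantum lower bounds by polynomials.
\emph{J. ACM}, 48(4), 2001.

\bibitem[Bel19]{Bel19}
A.~Belovs.
Quantum algorithms for classical probability distributions.
In \emph{ESA}, 2019.

\bibitem[BHMT02]{BHMT02}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp.
Quantum amplitude amplification and estimation.
\emph{Contemp. Math.}, 305, 2002.

\bibitem[BJ99]{BJ99}
N.~Bshouty and J.~Jackson.
Learning DNF over the uniform distribution using a quantum example oracle.
\emph{SIAM J. Comput.}, 28(3), 1999.

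\bibitem[B\v{S}13]{BS13}
A.~Belovs and R.~\v{S}palek.
Adversary lower bound for the $k$-sum problem.
In \emph{ITCS}, 2013.

\bibitem[BT17]{BT17}
M.~Bun and J.~Thaler.
A nearly optimal lower bound on the approximate degree of $\mathrm{AC}^0$.
In \emph{FOCS}, 2017.

\bibitem[CHJ22]{CHJ22}
A.~Cornelissen, Y.~Hamoudi, and S.~Jerbi.
Near-optimal quantum algorithms for multivariate mean estimation.
In \emph{STOC}, 2022.

\bibitem[FGGS99]{FGGS99}
E.~Farhi, J.~Goldstone, S.~Gutmann, and M.~Sipser.
Bound on the number of functions that can be distinguished with $k$ quantum
queries.
\emph{Phys. Rev. A}, 60, 1999.

\bibitem[GZ26]{GZ26}
A.~S. Gilani and X.~Zhou.
Superlinear quantum query lower bounds for subgraph detection.
arXiv:2609.40263, 2026.

\bibitem[Han16]{Han16}
S.~Hanneke.
The optimal sample complexity of PAC learning.
\emph{JMLR}, 17, 2016.

\bibitem[HS11]{HS11}
S.~Har-Peled and M.~Sharir.
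Relative $(p,\eps)$-approximations in geometry.
\emph{Discrete Comput. Geom.}, 45(3), 2011.

\bibitem[HWM+22]{HWM22}
W.~Huggins, K.~Wan, J.~McClean, T.~O'Brien, N.~Wiebe, and R.~Babbush.
Nearly optimal quantum algorithm for estimating multiple expectation values.
\emph{Phys. Rev. Lett.}, 129, 2022.

\bibitem[IS03]{IS03}
Yu.~Ingster and I.~Suslina.
\emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
Springer, 2003.

\bibitem[IYM26]{IYM26}
N.~Isogai, S.~Yoshida, and M.~Murao.
Advantage of sample complexity in quantum PAC learning requires inverse access
to state-preparation unitaries.
Preprint, 2026.

\bibitem[Jay26]{Jay26}
R.~Jayaram.
Multi-vector embeddings are provably more expressive than single vector
embeddings.
arXiv:2606.23475, 2026.

\bibitem[JLMW26]{JLMW26}
R.~Jayaram, H.~Lin, V.~Mirrokni, and D.~P. Woodruff.
Near-optimal dimension lower bounds for single-vector embeddings of maximum
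inner product similarity.
arXiv:2607.20393, 2026.

\bibitem[KO23]{KO23}
R.~Kothari and R.~O'Donnell.
Mean estimation when you have the source code; or, quantum Monte Carlo methods.
In \emph{SODA}, 2023.

\bibitem[LLS01]{LLS01}
Y.~Li, P.~Long, and A.~Srinivasan.
Improved bounds on the sample complexity of learning.
\emph{J. Comput. Syst. Sci.}, 62(3), 2001.

\bibitem[NS94]{NS94}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Comput. Complexity}, 4, 1994.

\bibitem[Raz03]{Raz03}
A.~Razborov.
Quantum communication complexity of symmetric predicates.
\emph{Izv. Math.}, 67(1), 2003.

\bibitem[She22]{She22}
A.~Sherstov.
The approximate degree of DNF and CNF formulas.
In \emph{STOC}, 2022. Full version: arXiv:2209.01584.

\bibitem[SSG24]{SSG24}
W.~Salmon, S.~Strelchuk, and T.~Gur.
Provable advantage in quantum PAC learning.
In \emph{COLT}, 2024.

\bibitem[Tal94]{Tal94}
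M.~Talagrand.
Sharper bounds for Gaussian and empirical processes.
\emph{Ann. Probab.}, 22(1), 1994.

\bibitem[TW25]{TW25}
E.~Tang and J.~Wright.
Amplitude amplification and estimation require inverses.
Preprint, 2025.

\bibitem[vA21]{vA21}
J.~van Apeldoorn.
Quantum probability oracles and multidimensional amplitude estimation.
In \emph{TQC}, 2021.

\bibitem[Yat85]{Yat85}
Y.~Yatracos.
Rates of convergence of minimum distance estimators and Kolmogorov's entropy.
\emph{Ann. Statist.}, 13(2), 1985.

\bibitem[Zha12]{Zha12}
M.~Zhandry.
How to construct quantum random functions.
In \emph{FOCS}, 2012.

\end{thebibliography}

\end{document}
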